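\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assum}{Assumption}[section]
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\one{\mathbf{1}}
\def\ol{\overline}
\def\wh{\widehat}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1)}}

\title{\bf Robust Multiple Stopping and Sequential Allocation\\ with Given Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

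\begin{document}
\maketitle

\begin{abstract}
We solve the problem of selecting $k$ out of $n$ sequentially observed rewards when the law of each reward is known and an adversary chooses their joint law. M\"uller and R\"uschendorf found the smallest stopping value over all such joint laws for $k=1$. We prove that for every $k$ the game has a saddle point, that a nonrandomized threshold rule is optimal, and that the value is the last passage time of $k$ non-crossing paths through the survival functions of the rewards. The value is therefore the sum of the first $k$ rows of a Robinson--Schensted--Knuth shape. This is a special case of a formula for the sequential allocation of one resource, whose optimal policy clears each period's demand against a deterministic supply curve. The formula rests on a saddle point theorem, with Markov optimal policies, for concave dynamic programs in any dimension. The class of admissible laws is not stable under pasting, so the usual robust dynamic programming does not apply.

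\smallskip\noindent{\bf Keywords:} robust optimal stopping, multiple stopping, dependence uncertainty, Fr\'echet class, saddle point, last passage percolation, RSK correspondence, booking limits.
\end{abstract}

\tableofcontents

\section{Introduction}

We determine the value and an optimal strategy of multiple stopping under complete uncertainty about dependence. Nonnegative integrable rewards $X_1,\dots,X_n$ are observed one at a time, and at most $k$ of them may be kept. Only the survival functions $\ol F_t(y)=\P(X_t>y)$ are known. One player chooses the dates $\tau=(\tau_1,\dots,\tau_k)$ without foresight. Her opponent chooses a law from the set $\cP$ of all joint laws with these marginals. Theorem \ref{thm:stop} states that this game has a saddle point and that
\begin{equation}\label{eq:main}
\max_{\tau}\inf_{\P\in\cP}\E_\P\Big[\sum_{j=1}^kX_{\tau_j}\Big]
=\min_{\P\in\cP}\sup_{\tau}\E_\P\Big[\sum_{j=1}^kX_{\tau_j}\Big]
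=\max_{\theta}\sum_{j=1}^k\sum_{t=1}^n\int_{\theta^j_t}^{\theta^j_{t-1}}\ol F_t(y)\,dy .
\end{equation}
The last maximum is over $k$ non-crossing staircases $\infty=\theta^j_0\ge\theta^j_1\ge\dots\ge\theta^j_n=0$. An optimal rule makes its $j$-th stop at the first available date with $X_t>\theta^j_t$. The right side of \eqref{eq:main} is a last passage time, so it is computed for all $k$ at once by iterated Pitman transforms.

There are three obstacles to \eqref{eq:main}. The first is that continuing one member of $\cP$ by the conditional laws of another generally changes the later marginals. Thus $\cP$ is not stable under pasting, and the worst case cannot be found one period at a time. The second is that the comonotone coupling, which is extremal in many static problems, can be a poor choice for the opponent. With continuous marginals its first observation reveals the whole future. The opponent has to make the rewards move together and also has to withhold information. The third is that the worst case depends on $k$. Some coupling is always worst for both $k$ and $k+1$ stops (Corollary \ref{cor:GK}), but none need be worst for both one and three (Proposition \ref{prop:ex}).

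We start from the upper value and use duality to replace the marginal constraints by a separate charge in each period. Once these charges are paid, the opponent is free to choose any sequence of observations, and a Bellman recursion becomes available. This gives Theorem \ref{thm:minimax}, a saddle point with a Markov policy for concave dynamic programs in any dimension. For a single resource we then pass to the conjugates of the Bellman functions and iron them backwards in time. After ironing, the payoff splits into one static allocation problem for each price level, and the levels interact only through a monotonicity constraint. This is our main result, Theorem \ref{thm:alloc}. Rounding its solution gives \eqref{eq:main}, from which we also obtain a continuous-time formula for one stop (Theorem \ref{thm:cont}).

The marginals in \eqref{eq:main} need only have finite means. Theorem \ref{thm:alloc} allows a random concave reward in each period, provided that the possible demand curves of that period are ordered. This holds when a scalar such as a price or a number of requests moves the demand curve in one direction. One consequence is that partitioned booking limits are exactly minimax in the classical single-leg model of revenue management. The worst-case coupling is obtained by compactness, and we do not give a formula for it.

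\medskip\noindent{\bf Relevant Literature.}
The effect of dependence on stopping values was studied by Rinott and Samuel-Cahn \cite{RS}. The closest earlier work is that of M\"uller and R\"uschendorf \cite{MR}. They determined the largest and the smallest value of a \emph{single} stop over $\cP$, the latter through lattice properties of stochastic orders. For $k=1$ the middle term of \eqref{eq:main} is their minimal value. To our knowledge, that term had not been determined for $k\ge2$, and Theorems \ref{thm:minimax} and \ref{thm:alloc} are new.

The minimax theorems for robust stopping in \cite{Riedel,NZ,BY} assume some form of stability under pasting. For the role of this assumption in multistage optimization see \cite{PS,XG}. Kleer and van Leeuwaarden \cite{KL} treat independent rewards with partly known laws, and Kleer and Noordenbos \cite{KN} treat dependent rewards when the law of their maximum is known. Abdallah and Wajc \cite{AW} prove that knowledge of the joint law does not improve the optimal competitive ratio under limited independence.

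Duality with given marginals is a standard tool in static problems; see \cite{MN,CMNSY}, and \cite{Carroll} for mechanism design. The worst-case revenue of sequential posted prices for one item, analyzed in \cite{BGLT}, is a close relative of our lower bound for $k=1$. Lower bounds for swing options in terms of forwards and calls go back to Keppo \cite{Keppo}. Our backward recursion against a fixed benchmark is of the kind used in online learning \cite{RSS}, and ironing by convex envelopes goes back to Myerson \cite{Myerson}. The relation between non-crossing paths, RSK and Pitman transforms is due to \cite{Greene,BBO}; we use it in the form given in \cite{DNV}.

Section \ref{sec:prelim} fixes notation and states the known results that we use. Section \ref{sec:minimax} contains the general saddle point theorem. Sections \ref{sec:alloc} and \ref{sec:stop} solve the allocation and stopping problems, and Section \ref{sec:ex} gives examples. The proofs are collected in Section \ref{sec:proofs}, with two lemmata on real functions in the Appendix.

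\section{Notation and Preliminaries}\label{sec:prelim}

Fix $n\ge1$. For $t=1,\dots,n$, let $\mu_t$ be a Borel probability on a Polish space $\Xi_t$. We write $\xi_1,\dots,\xi_n$ for the coordinates of $\Xi:=\Xi_1\times\dots\times\Xi_n$, and $\cP$ for the set of Borel probabilities on $\Xi$ with marginals $\mu_1,\dots,\mu_n$. This set is convex and weakly compact. An expectation that depends only on the marginals is denoted by $\E$. We abbreviate ``upper semicontinuous'' to usc, and set $\inf\emptyset:=\infty$. A function on an interval is \emph{quasi-convex} if its sublevel sets are intervals.

We use the following five results.

\smallskip\noindent{\bf(F1)} (Fan \cite{Fan}.) Let $\cA$ be a convex set. If $F:\cP\times\cA\to\R$ is continuous and affine in its first argument and concave in its second, then $\min_\cP\sup_\cA F=\sup_\cA\min_\cP F$.

\smallskip\noindent{\bf(F2)} (Kellerer \cite{Kellerer}.) If $f:\Xi\to\R$ is bounded and continuous, then
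\[
\min_{\P\in\cP}\E_\P[f]=\sup\Big\{\sum_t\E[\varphi_t(\xi_t)]:\ \sum_t\varphi_t(\xi_t)\le f(\xi)\text{ for all }\xi\in\Xi\Big\},
\]
where each $\varphi_t:\Xi_t\to\R$ is Borel and $\mu_t$-integrable. The identity extends to continuous $f$ with $|f|\le B:=\sum_tb_t(\xi_t)$, where each $b_t$ is continuous and $\mu_t$-integrable. To see this, apply it to $(f+B)\wedge N$ and let $N\to\infty$, using that $B$ is uniformly integrable over $\cP$.

\smallskip\noindent{\bf(F3)} (\cite[Proposition 7.33]{BS}.) Let $Z$ be a metric space, $S$ a compact metric space, and $G\subset Z\times S$ a closed set with nonempty sections $G_z$. If $f:G\to[-\infty,\infty)$ is usc, then $z\mapsto\max_{s\in G_z}f(z,s)$ is usc, and a maximizer can be chosen as a Borel function of $z$.

\smallskip\noindent{\bf(F4)} (Compactness of $\Gamma$-convergence, \cite[Theorem 8.5]{DM}.) Every sequence of functions from a compact metric space $S$ to $[-\infty,0]$ has a subsequence $U^\ell$ for which there is a usc function $U$ with these properties:
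(a) $\limsup_\ell U^\ell(s^\ell)\le U(s)$ whenever $s^\ell\to s$;
(b) every $s\in S$ is the limit of a sequence $s^\ell$ with $U^\ell(s^\ell)\to U(s)$.

\smallskip\noindent{\bf(F5)} (\cite[Section 3]{DNV}.) Let $f=(f_1,\dots,f_n)$ be continuous functions on $[0,\infty)$ that vanish at $0$. The Pitman transform $\Pi_i$ replaces the pair $(f_i,f_{i+1})$ by $(f_i+m,f_{i+1}-m)$, where $m(y):=\max_{0\le z\le y}(f_{i+1}(z)-f_i(z))$. Put $\rho_i:=\Pi_i\circ\Pi_{i+1}\circ\dots\circ\Pi_{n-1}$ and $W:=\rho_{n-1}\circ\dots\circ\rho_1$. Then for $k\le n$ and $y>0$,
\begin{equation}\label{eq:melon}
\sum_{j=1}^k(Wf)_j(y)=\max\sum_{j=1}^k\sum_{t=1}^n\big(f_t(\theta^j_{t-1})-f_t(\theta^j_t)\big).
\end{equation}
The maximum is over arrays with $y=\theta^j_0\ge\dots\ge\theta^j_n=0$ for $j\le k$, and $\theta^j_{t-1}\le\theta^{j+1}_t$ for $j<k$ and $1\le t\le n$. The map $W$ is the RSK map for continuous paths.

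\section{A Minimax Theorem for Concave Dynamic Programs}\label{sec:minimax}

In period $t$ the controller observes $\xi_t$, moves the state from $s_{t-1}$ to a point $s_t\in\Gamma_t(s_{t-1},\xi_t)$, and receives $R_t(s_{t-1},s_t,\xi_t)$.

\smallskip\noindent{\bf Standing assumptions on the control problem.}

\smallskip\noindent{\bf(C1)} The sets $S_0=\{s_0\},S_1,\dots,S_n\subset\R^d$ are nonempty, compact and convex. The map $\Gamma_t$ sends $S_{t-1}\times\Xi_t$ to nonempty compact subsets of $S_t$ and is continuous for the Hausdorff distance. For each $\xi\in\Xi_t$, the set $\{(s,s'):s'\in\Gamma_t(s,\xi)\}$ is convex.

\smallskip\noindent{\bf(C2)} The function $R_t$ is continuous on the graph of $\Gamma_t$ and concave in $(s,s')$. Moreover $|R_t(s,s',\xi)|\le b_t(\xi)$ for a continuous $\mu_t$-integrable function $b_t$.

\smallskip
A \emph{policy} $\pi$ consists of Borel maps $\pi_t:\Xi_1\times\dots\times\Xi_t\to S_t$ such that $\pi_t\in\Gamma_t(\pi_{t-1},\xi_t)$ everywhere, where $\pi_0:=s_0$. It is \emph{Markov} if $\pi_t$ is a function of $(\pi_{t-1},\xi_t)$. Let $\cA$ be the set of policies, and define
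\[
J^\pi:=\sum_{t=1}^nR_t(\pi_{t-1},\pi_t,\xi_t),\qquad v(\P):=\sup_{\pi\in\cA}\E_\P[J^\pi].
\]
We call $\pi$ \emph{minimax} if it maximizes $\inf_{\P\in\cP}\E_\P[J^\pi]$, and we call $\P$ \emph{least favorable} if it minimizes $v$ over $\cP$.

\begin{prop}\label{prop:dense}
The set $\cA^c$ of continuous policies is nonempty and convex, and $v(\P)=\sup_{\pi\in\cA^c}\E_\P[J^\pi]$ for every $\P\in\cP$.
\end{prop}

One family of regular rules thus serves all $\P$ at once. A device of this kind is used for stopping times in \cite{BY}.

For a usc concave function $U:S_t\to[-\infty,\infty)$, put
\[
(T_tU)(s,\xi):=\max_{s'\in\Gamma_t(s,\xi)}\big\{R_t(s,s',\xi)+U(s')\big\}.
\]
This function is usc by (F3), and it is concave in $s$. Let $\cU$ consist of all $U=(U_0,\dots,U_n)$ such that each $U_t:S_t\to[-\infty,0]$ is usc and concave with maximum $0$, and $U_n\equiv0$. For $U\in\cU$, define
\begin{equation}\label{eq:phi}
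\varphi^U_t(\xi):=\inf_{s:\,U_{t-1}(s)>-\infty}\big\{(T_tU_t)(s,\xi)-U_{t-1}(s)\big\},\qquad \Psi(U):=\sum_{t=1}^n\E[\varphi^U_t(\xi_t)].
\end{equation}
Each $\varphi_t^U$ is usc. Taking $s$ to be a maximizer of $U_{t-1}$ shows that $\varphi^U_t\le b_t$, so $\Psi(U)\in[-\infty,\infty)$. A policy is \emph{greedy for $U$} if $\pi_t$ always attains the maximum in $(T_tU_t)(\pi_{t-1},\xi_t)$. By (F3), a greedy Markov policy exists.

\begin{thm}\label{thm:minimax}
Under {\rm(C1)} and {\rm(C2)},
\[
V:=\max_{\pi\in\cA}\inf_{\P\in\cP}\E_\P[J^\pi]=\min_{\P\in\cP}v(\P)=\max_{U\in\cU}\Psi(U),
\]
and the two maxima and the minimum are attained. If $U$ maximizes $\Psi$, every policy that is greedy for $U$ is minimax. In particular, the game has a saddle point whose policy is Markov.
\end{thm}

\section{Robust Allocation of a Single Resource}\label{sec:alloc}

Let $0=c_0\le c_1\le\dots\le c_n=:c<\infty$. At most $c_t$ units of a resource may be used in the first $t$ periods. Let $\D$ be the set of nonincreasing, right-continuous, integrable functions $D:(0,\infty)\to[0,\infty)$. It is a closed subset of $L^1(0,\infty)$, hence a Polish space. We read $D(y)$ as the number of units whose value exceeds $y$. Allocating $a$ units against the demand curve $D$ yields
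\[
r(a,D):=\int_0^\infty a\wedge D(y)\,dy .
\]
Every continuous, concave, nondecreasing reward on $[0,c]$ that vanishes at $0$ has this form.

In period $t$ a curve $D_t$ with law $\mu_t$ is observed, and an amount $a_t\ge0$ is allocated. The total $s_t:=a_1+\dots+a_t$ must not exceed $c_t$.

\begin{assum}\label{ass:chain}
For each $t$ we have $\E\|D_t\|_{L^1}<\infty$, and any two curves $D,D'$ in the support $\Xi_t$ of $\mu_t$ satisfy $D\le D'$ or $D'\le D$.
\end{assum}

No relation between different periods is required. This is an instance of Section \ref{sec:minimax}, with $S_t=[0,c_t]$, $\Gamma_t(s,D)=[s,c_t]$, $R_t(s,s',D)=r(s'-s,D)$ and $b_t(D)=\|D\|_{L^1}$.

A \emph{supply schedule} is a family $h=(h_0,\dots,h_n)$ of nondecreasing, right-continuous functions $h_t:(0,\infty)\to[0,c_t]$ with $h_0\le h_1\le\dots\le h_n$. Note that $h_0=0$. Let $\cH$ be the set of supply schedules, and put
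\begin{equation}\label{eq:L}
L(h):=\sum_{t=1}^n\int_0^\infty\E\big[(h_t(y)-h_{t-1}(y))\wedge D_t(y)\big]\,dy .
\end{equation}
The \emph{clearing policy} of $h$ allocates
\begin{equation}\label{eq:clear}
a_t:=\sup_{y>0}\,\min\big\{D_t(y),\,(h_t(y)-s_{t-1})^+\big\}.
\end{equation}
This is the quantity at which current demand meets the unused supply. The policy is feasible because $h_t\le c_t$. It is Borel because, by right-continuity, the supremum can be restricted to rational $y$. Its guarantee holds on every path and at every price level.

\begin{prop}\label{prop:level}
Let $h\in\cH$ and $D_1,\dots,D_n\in\D$. The allocations \eqref{eq:clear} satisfy
\[
\sum_{t=1}^na_t\wedge D_t(y)\ \ge\ \sum_{t=1}^n(h_t(y)-h_{t-1}(y))\wedge D_t(y)\qquad\text{for every }y>0.
\]
\end{prop}

Our main result says that no policy can guarantee more than the best of these bounds.

\begin{thm}\label{thm:alloc}
Under Assumption \ref{ass:chain}, the value of the allocation game is
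\[
V=\max_{h\in\cH}L(h).
\]
The maximum is attained, and the clearing policy of every maximizer is minimax. Together with any least favorable $\P$, it forms a saddle point.
\end{thm}

\begin{cor}\label{cor:int}
Suppose in addition that all $c_t$ are integers and that all curves in $\Xi_1,\dots,\Xi_n$ are integer-valued. Then $L$ has an integer-valued maximizer, and its clearing policy allocates whole units.
\end{cor}

\begin{rem}
{\rm(1)} For a fixed $y$, the integrand of \eqref{eq:L} is the payoff of a static division of the resource among the periods. The levels are linked only by the requirement that each $h_t$ be nondecreasing in $y$.

\noindent{\rm(2)} Suppose that all curves are constant on each of $N$ common intervals and vanish beyond them. By Jensen's inequality, $h$ may be averaged over each interval. Then $V$ is the maximum of a concave function of $nN$ variables under linear constraints.
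\end{rem}

\section{Robust Multiple Stopping}\label{sec:stop}

Now let $\xi_t=X_t$ be nonnegative with finite mean and survival function $\ol F_t$, and let $1\le k\le n$. A \emph{$k$-stopping rule} $\tau$ consists of stopping times $\tau_1\le\dots\le\tau_k$ of the natural filtration, with values in $\{1,\dots,n\}\cup\{\infty\}$, whose finite values are distinct. We set $X_\infty:=0$ and
\[
v_k(\P):=\sup_\tau\E_\P\Big[\sum_{j=1}^kX_{\tau_j}\Big],\qquad V_k:=\inf_{\P\in\cP}v_k(\P).
\]
Let $\Theta_k$ be the set of arrays $\theta^j_t\in[0,\infty]$, $1\le j\le k$, $0\le t\le n$, such that
\[
\infty=\theta^j_0\ge\theta^j_1\ge\dots\ge\theta^j_n=0\quad(j\le k),\qquad \theta^j_{t-1}\le\theta^{j+1}_t\quad(j<k,\ 1\le t\le n).
\]
For $\theta\in\Theta_k$, put $\Lambda(\theta):=\sum_{j,t}\int_{\theta^j_t}^{\theta^j_{t-1}}\ol F_t(y)\,dy$ and define a $k$-stopping rule by
\begin{equation}\label{eq:rule}
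\tau^\theta_0:=0,\qquad\tau^\theta_j:=\inf\{t\le n:\ t>\tau^\theta_{j-1},\ X_t>\theta^j_t\}.
\end{equation}

\begin{thm}\label{thm:stop}
The identity \eqref{eq:main} holds, with $\theta$ ranging over $\Theta_k$, and its two maxima and its minimum are attained. For every $\theta\in\Theta_k$ and every realization of the rewards,
\begin{equation}\label{eq:hedge}
\sum_{j=1}^kX_{\tau^\theta_j}\ \ge\ \sum_{j=1}^k\sum_{t=1}^n\big[(X_t-\theta^j_t)^+-(X_t-\theta^j_{t-1})^+\big].
\end{equation}
If $\theta$ maximizes $\Lambda$, then $\tau^\theta$ attains the first maximum in \eqref{eq:main}.
\end{thm}

\begin{cor}\label{cor:RSK}
Let $f_t(y):=\E[X_t\wedge y]$. The limits $\lambda_j:=\lim_{y\to\infty}(Wf)_j(y)$ exist, and $V_k=\lambda_1+\dots+\lambda_k$ for $k=1,\dots,n$.
\end{cor}

The next result parallels the theorem of Greene and Kleitman \cite{GK}, by which a finite poset has a chain partition that is saturated for both $k$ and $k+1$.

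\begin{cor}\label{cor:GK}
For each $k<n$ there is a $\P\in\cP$ with $v_k(\P)=V_k$ and $v_{k+1}(\P)=V_{k+1}$.
\end{cor}

\begin{rem}
{\rm(1)} The right side of \eqref{eq:hedge} is the payoff of a static portfolio of call spreads. Consider a swing contract with $k$ rights on a commodity that cannot be stored, so that the $X_t$ obey no martingale constraint. If calls of all strikes trade for each date, then $V_k$ is the sharp model-free lower bound for its price.

\noindent{\rm(2)} For $k=1$ the theorem reads
\begin{equation}\label{eq:one}
V_1=\max\Big\{\int_0^\infty\ol F_{\sigma(y)}(y)\,dy:\ \sigma:(0,\infty)\to\{1,\dots,n\}\text{ nonincreasing}\Big\}.
\end{equation}
Without the monotonicity of $\sigma$, the right side would be $\E[\max_tX_t]$ under the comonotone coupling. The monotonicity constraint therefore accounts exactly for the lack of foresight.
\end{rem}

Formula \eqref{eq:one} extends to continuous time. Let $(\nu_t)_{t\in[0,T]}$ be laws on $[0,\infty)$ with survival functions $\ol F_t$ and quantile functions $q_t$. Let $\cQ$ be the set of laws on the space of nonnegative c\`adl\`ag paths under which the canonical process $X$ has marginals $\nu_t$. Let $\cT$ be the set of $[0,T]$-valued stopping times of the right-continuous filtration generated by $X$.

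\begin{thm}\label{thm:cont}
Suppose that $t\mapsto q_t(u)$ is continuous for almost every $u\in(0,1)$ and that $q^*:=\sup_tq_t$ is integrable. Then
\[
\sup_{\tau\in\cT}\inf_{\Q\in\cQ}\E_\Q[X_\tau]=\inf_{\Q\in\cQ}\sup_{\tau\in\cT}\E_\Q[X_\tau]=\sup_\sigma\int_0^\infty\ol F_{\sigma(y)}(y)\,dy,
\]
where $\sigma$ ranges over the nonincreasing functions from $(0,\infty)$ to $[0,T]$.
\end{thm}

\section{Examples}\label{sec:ex}

\noindent{\bf Booking limits.}
A seller has $c$ seats. Customer classes arrive in the order $1,\dots,n$ and pay fares $0<p_1\le\dots\le p_n$. Class $t$ requests $N_t\ge0$ seats, where $N_t$ is integrable with a known law. This is the model of Section \ref{sec:alloc} with $c_1=\dots=c_n=c$ and $D_t=N_t\one_{(0,p_t)}$. The case of two classes with a known joint law is treated in \cite{Brumelle}.

\begin{prop}\label{prop:book}
In this model,
\[
V=\max\Big\{\sum_{t=1}^np_t\,\E[\alpha_t\wedge N_t]:\ \alpha_t\ge0,\ \sum_t\alpha_t\le c\Big\}.
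\]
For a maximizer $\alpha$, it is minimax to sell $\alpha_t\wedge N_t$ seats to class $t$.
\end{prop}

Thus neither passing unsold seats to later classes nor learning from earlier demand improves the worst-case revenue.

\medskip\noindent{\bf Inventory control.}
Let the demands $\xi_t\in[0,m]$ have known laws, and let $s_0\le M$. In period $t$, the stock $s_{t-1}$ meets the demand, any shortage is backlogged, and a cost $C_t(s_{t-1}-\xi_t)$ is paid, where $C_t:\R\to\R$ is convex. An order at unit cost $\kappa_t$ then brings the stock to $s_t\in[s_{t-1}-\xi_t,M]$.

\begin{prop}\label{prop:inv}
There are constants $\beta_t$ such that the base-stock policy $s_t=(s_{t-1}-\xi_t)\vee\beta_t$ minimizes the worst-case expected total cost over $\cP$.
\end{prop}

By contrast, in the moment-constrained static model of \cite{XG}, an optimal base-stock policy need not exist.

\medskip\noindent{\bf No coupling is worst for all $k$.}
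The following example shows that $k+1$ cannot be replaced by $k+2$ in Corollary \ref{cor:GK}.

\begin{prop}\label{prop:ex}
Let $n=4$. Let $X_1$ and $X_4$ be uniform on $\{0,2\}$, let $X_2=2$, and let $X_3$ be uniform on $\{1,3\}$. Then $V_1=2$ and $V_3=5$, but no $\P\in\cP$ satisfies both $v_1(\P)=2$ and $v_3(\P)=5$.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section \ref{sec:minimax}}

\pf{Proposition \ref{prop:dense}}
Convexity follows from (C1). Given continuous maps $g_t:\Xi_1\times\dots\times\Xi_t\to\R^d$, define $\pi^g_t$ recursively as the Euclidean projection of $g_t$ onto $\Gamma_t(\pi^g_{t-1},\xi_t)$. The projection of a point onto a compact convex set is jointly continuous in the point and the set. Hence $\pi^g\in\cA^c$.

Now fix $\pi\in\cA$ and $\P\in\cP$. Bounded continuous functions are dense in $L^1$ of a Borel probability on a metric space, so there are continuous maps $g^\ell_t$ with $g^\ell_t\to\pi_t$, $\P$-a.s. By induction on $t$, the same joint continuity gives $\pi^{g^\ell}_t\to\pi_t$, $\P$-a.s. By (C2) and dominated convergence, $\E_\P[J^{\pi^{g^\ell}}]\to\E_\P[J^\pi]$. \qed

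\pf{Theorem \ref{thm:minimax}}
Write $\ol V:=\inf_\cP v$.

\step{1} {\it A policy that is greedy for $U\in\cU$ guarantees $\Psi(U)$.}

Let $\pi$ be greedy for $U$. We claim that $J^\pi\ge\sum_t\varphi^U_t(\xi_t)$ on $\Xi$. This is trivial if some term on the right is $-\infty$, so suppose that none is. If $U_{t-1}(\pi_{t-1})>-\infty$, then
\[
R_t(\pi_{t-1},\pi_t,\xi_t)+U_t(\pi_t)=(T_tU_t)(\pi_{t-1},\xi_t)\ge\varphi^U_t(\xi_t)+U_{t-1}(\pi_{t-1}),
\]
and in particular $U_t(\pi_t)>-\infty$. Since $U_0(s_0)=0$, the inequality holds for all $t$. Summing it and using $U_n\equiv0$ proves the claim. Consequently
\begin{equation}\label{eq:weak}
\Psi(U)\le\inf_{\P\in\cP}\E_\P[J^\pi]\le\sup_{\pi'\in\cA}\inf_{\P\in\cP}\E_\P[J^{\pi'}]\le\ol V .
\end{equation}

\step{2} {\it We find a least favorable law and a separable minorant of the payoff.}

For $\pi\in\cA^c$, the function $J^\pi$ is continuous and is dominated by $\sum_tb_t(\xi_t)$, which is uniformly integrable over $\cP$. So $\P\mapsto\E_\P[J^\pi]$ is continuous on $\cP$. It is also affine in $\P$ and concave in $\pi$. By Proposition \ref{prop:dense} and (F1), the infimum defining $\ol V$ is attained and
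\[
\ol V=\sup_{\pi\in\cA^c}\min_{\P\in\cP}\E_\P[J^\pi].
\]
Fix $\varepsilon>0$. By (F2) there are $\pi\in\cA^c$ and real-valued integrable functions $\varphi_t$ such that
\begin{equation}\label{eq:minor}
\sum_t\varphi_t(\xi_t)\le J^\pi\ \text{ on }\Xi,\qquad\sum_t\E[\varphi_t(\xi_t)]\ge\ol V-\varepsilon .
\end{equation}

\step{3} {\it A Bellman recursion turns \eqref{eq:minor} into an element of $\cU$.}

Define $Z_n:=0$ and
\[
Z_{t-1}(s):=\inf_{\xi\in\Xi_t}\big\{(T_tZ_t)(s,\xi)-\varphi_t(\xi)\big\},\qquad s\in S_{t-1}.
\]
Each $Z_t$ is usc and concave, with values in $[-\infty,\infty)$. We claim that for $0\le t\le n$ and all $\xi_1,\dots,\xi_t$,
\begin{equation}\label{eq:ind}
Z_t(\pi_t)\ge\sum_{i=1}^t\big[\varphi_i(\xi_i)-R_i(\pi_{i-1},\pi_i,\xi_i)\big].
\end{equation}
For $t=n$ this is \eqref{eq:minor}. If it holds for $t\ge1$, then
\[
(T_tZ_t)(\pi_{t-1},\xi_t)-\varphi_t(\xi_t)\ge R_t(\pi_{t-1},\pi_t,\xi_t)+Z_t(\pi_t)-\varphi_t(\xi_t)\ge\sum_{i=1}^{t-1}\big[\varphi_i(\xi_i)-R_i(\pi_{i-1},\pi_i,\xi_i)\big].
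\]
Neither $\pi_{t-1}$ nor the last sum depends on $\xi_t$. Taking the infimum over $\xi_t$ gives \eqref{eq:ind} for $t-1$.

By \eqref{eq:ind}, the numbers $z_t:=\max Z_t$ are finite and $z_0\ge0=z_n$. Hence $U_t:=Z_t-z_t$ defines an element of $\cU$. The recursion gives $\varphi^U_t\ge\varphi_t+z_{t-1}-z_t$, so $\Psi(U)\ge\ol V-\varepsilon$. Together with \eqref{eq:weak}, this shows that $\sup_\cU\Psi=\ol V$.

\step{4} {\it The supremum of $\Psi$ is attained.}

Take a maximizing sequence $U^\ell$ in $\cU$. After passing to a subsequence, each $U^\ell_t$ converges to some $U_t$ in the sense of (F4). Properties (a) and (b) show that $U_t$ is concave, that $U_t\le0$, and that $U_n\equiv0$. Applying (a) along a convergent subsequence of maximizers of $U^\ell_t$ shows that $\max U_t=0$. Thus $U\in\cU$.

Fix $\xi\in\Xi_t$ and $s$ with $U_{t-1}(s)>-\infty$. Choose $s^\ell\to s$ with $U^\ell_{t-1}(s^\ell)\to U_{t-1}(s)$. Every limit point of the maximizers in $(T_tU^\ell_t)(s^\ell,\xi)$ belongs to $\Gamma_t(s,\xi)$. By (a) and the continuity of $R_t$,
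\[
\limsup_\ell\varphi^{U^\ell}_t(\xi)\le\limsup_\ell\big\{(T_tU^\ell_t)(s^\ell,\xi)-U^\ell_{t-1}(s^\ell)\big\}\le(T_tU_t)(s,\xi)-U_{t-1}(s).
\]
Therefore $\limsup_\ell\varphi_t^{U^\ell}\le\varphi^U_t$. Since $\varphi^{U^\ell}_t\le b_t$, Fatou's lemma gives $\Psi(U)\ge\ol V$. For any maximizer $U$, all inequalities in \eqref{eq:weak} are equalities, and the theorem follows. \qed

\subsection{Proofs of the results in Section \ref{sec:alloc}}

\pf{Proposition \ref{prop:level}}
Fix $y>0$, and write $\eta_t:=h_t(y)$, $d_t:=D_t(y)$ and $e_t:=(s_t-\eta_t)^+$. Since $D_t$ is nonincreasing and $h_t$ is nondecreasing, \eqref{eq:clear} implies
\[
\min\{d_t,\ \eta_t-s_{t-1}\}\le a_t\le\max\{d_t,\ (\eta_t-s_{t-1})^+\}.
\]
If $a_t<d_t$, the first inequality gives $s_t\ge\eta_t$. If $a_t>d_t$, then $a_t>0$ and the second gives $s_t\le\eta_t$. So at least one of the following two cases occurs.

If $a_t\le d_t$ and $s_t\ge\eta_t$, then
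\[
a_t\wedge d_t+e_{t-1}-e_t\ge a_t+(s_{t-1}-\eta_{t-1})-(s_t-\eta_t)=\eta_t-\eta_{t-1}.
\]
If $a_t\ge d_t$ and $s_t\le\eta_t$, then $e_t=0$ and $a_t\wedge d_t+e_{t-1}-e_t\ge d_t$.

In both cases $a_t\wedge d_t+e_{t-1}-e_t\ge(\eta_t-\eta_{t-1})\wedge d_t$. Sum over $t$, and use $e_0=0\le e_n$. \qed

\pf{Theorem \ref{thm:alloc}}
Integrating Proposition \ref{prop:level} in $y$ shows that the clearing policy of $h$ earns at least $L(h)$ under every $\P\in\cP$. In view of Theorem \ref{thm:minimax}, it remains to find $h\in\cH$ with $L(h)\ge V$.

For $\kappa\ge0$, let $\cK_\kappa$ be the set of convex, nondecreasing, $\kappa$-Lipschitz functions on $[0,\infty)$. For $D\in\D$, put
\[
\wh D(y):=\int_y^\infty c\wedge D(z)\,dz,\qquad y\ge0.
\]
This function is convex, nonincreasing and $c$-Lipschitz. Moreover $r(a,D)\le ay+\wh D(y)$ for $0\le a\le c$.

\step{1} {\it We pass to conjugate functions.}

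Let $U$ maximize $\Psi$, and write $\varphi_t:=\varphi^U_t$. Then $\sum_t\E[\varphi_t(D_t)]=V$ is finite. Define
\[
H_t(y):=\max_{s\in[0,c_t]}\{sy+U_t(s)\},\qquad y\ge0.
\]
Then $H_t\in\cK_{c_t}$ and $H_t(0)=0$. If $D\in\Xi_t$ and $U_{t-1}(s)>-\infty$, then \eqref{eq:phi} gives
\[
\varphi_t(D)+U_{t-1}(s)+sy\le\max_{s'\in[s,c_t]}\big\{r(s'-s,D)-(s'-s)y+U_t(s')+s'y\big\}\le\wh D(y)+H_t(y).
\]
Maximizing over $s$, we obtain
\begin{equation}\label{eq:g}
g_t(y):=\sup_{D\in\Xi_t}\{\varphi_t(D)-\wh D(y)\}\le H_t(y)-H_{t-1}(y).
\end{equation}
The function $g_t$ is real-valued, since $\varphi_t\not\equiv-\infty$. It is nondecreasing and $c$-Lipschitz.

For $D,D'\in\Xi_t$, Assumption \ref{ass:chain} shows that $\wh D-\wh{D'}$ is monotone. Hence
\[
g_t+\wh D=\sup_{D'\in\Xi_t}\big\{\varphi_t(D')+\wh D-\wh{D'}\big\}
\]
is a supremum of monotone functions. Its sublevel sets are intersections of intervals, so
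\begin{equation}\label{eq:qc}
g_t+\wh D\ \text{ is quasi-convex for every }D\in\Xi_t.
\end{equation}

\step{2} {\it We iron the conjugates backwards in time.}

Put $K_n:=H_n$. Suppose that $K_t\in\cK_{c_t}$ has been defined and that $K_t\ge H_t$. By \eqref{eq:g}, $H_{t-1}\le K_t-g_t$. So the largest member of $\cK_{c_{t-1}}$ below $K_t-g_t$ exists. Call it $K_{t-1}$; it satisfies $K_{t-1}\ge H_{t-1}$. In particular,
\begin{equation}\label{eq:ends}
K_n(0)=0\le K_0(0).
\end{equation}
Set $G_t:=K_t-K_{t-1}$, so that $G_t\ge g_t$. By Lemma \ref{lem:iron} and \eqref{eq:qc}, the function $G_t$ is nondecreasing, and $G_t+\wh D$ is quasi-convex for every $D\in\Xi_t$.

Let $h_t$ be the right derivative of $K_t$. It is nondecreasing and right-continuous, with values in $[0,c_t]$. Since $G_t$ is nondecreasing, $h_t\ge h_{t-1}$. Thus $h\in\cH$.

\step{3} {\it The schedule $h$ satisfies $L(h)\ge V$.}

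Fix $D\in\Xi_t$, and write $\alpha:=h_t-h_{t-1}$, which takes values in $[0,c]$. The Lipschitz function $G_t+\wh D$ has derivative $\alpha-c\wedge D$ almost everywhere. By the definition of $g_t$ and Lemma \ref{lem:qc},
\begin{align*}
\varphi_t(D)\le\inf_{y\ge0}(G_t+\wh D)(y)
&=G_t(0)+\int_0^\infty c\wedge D\,dy-\int_0^\infty(c\wedge D-\alpha)^+dy\\
&=G_t(0)+\int_0^\infty\alpha\wedge D\,dy .
\end{align*}
Integrate against $\mu_t$ and sum over $t$. By \eqref{eq:ends},
\[
V\le K_n(0)-K_0(0)+L(h)\le L(h).\tag*{\qed}
\]

\pf{Corollary \ref{cor:int}}
For $h\in\cH$ and $u\in[0,1)$, let $h^u_t:=\lfloor h_t+u\rfloor$. These functions are integer-valued, nondecreasing and right-continuous. They are ordered in $t$, and $h^u_0=0$.

Fix $t$ and $y$, and let $\alpha:=h_t(y)-h_{t-1}(y)$. If $u$ is uniform on $[0,1)$, then $h^u_t(y)-h^u_{t-1}(y)$ takes values in $\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$ and has mean $\alpha$. For an integer $i$, the map $a\mapsto a\wedge i$ is affine between consecutive integers. Hence, whenever the demand curves are integer-valued,
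\begin{equation}\label{eq:round}
\int_0^1L(h^u)\,du=L(h).
\end{equation}
If the $c_t$ are integers, then $h^u\in\cH$. So if $h$ is a maximizer, $h^u$ is a maximizer for almost every $u$. The allocations \eqref{eq:clear} of $h^u$ are integers by induction on $t$. \qed

\subsection{Proofs of the results in Section \ref{sec:stop}}

We identify $X_t$ with the curve $D_t=\one_{(0,X_t)}$. This identification is an isometry into $\D$, Assumption \ref{ass:chain} holds, and $r(a,D_t)=(a\wedge1)X_t$. Let $v(c,\P)$ and $V(c)$ denote the values of the allocation problem with $c_1=\dots=c_n=c$. The $k$-stopping rules are exactly the policies for $c=k$ that take $a_t\in\{0,1\}$.

\pf{Theorem \ref{thm:stop}}
Take $c=k$.

\step{1} {\it Each array defines a supply schedule.}

Given $\theta\in\Theta_k$, put $h_t(y):=\#\{j:\theta^j_t\le y\}$. Then $h\in\cH$. For fixed $t$, the intervals $[\theta^j_t,\theta^j_{t-1})$ are disjoint, and $h_t-h_{t-1}$ is the indicator of their union on $(0,\infty)$. Therefore $L(h)=\Lambda(\theta)$.

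Suppose that $s_{t-1}=j-1<k$. Then \eqref{eq:clear} gives $a_t=1$ if $h_t(y)\ge j$ for some $y\in(0,X_t)$, and $a_t=0$ otherwise. The condition is equivalent to $X_t>\theta^j_t$. If $s_{t-1}=k$, then $a_t=0$. So the clearing policy of $h$ is the rule \eqref{eq:rule}, and integrating Proposition \ref{prop:level} in $y$ gives \eqref{eq:hedge}. In particular, $\tau^\theta$ earns at least $\Lambda(\theta)$ under every $\P\in\cP$.

\step{2} {\it Some array satisfies $\Lambda(\theta)\ge V(k)$.}

By Corollary \ref{cor:int}, there is an integer-valued $h\in\cH$ with
\[
V(k)=L(h)=\sum_{t=1}^n\int_0^\infty\one_{\{h_t>h_{t-1}\}}\ol F_t\,dy.
\]
Define $h'_0:=0$, $h'_t:=h_t\wedge(h'_{t-1}+1)$, and $h''_t:=h'_t\vee(k-n+t)$. Both $h'$ and $h''$ belong to $\cH$, their increments in $t$ lie in $\{0,1\}$, and $h''_n\equiv k$.

Where $h_t>h_{t-1}$, we have $h_t\ge h'_{t-1}+1$. There $h'_t=h'_{t-1}+1$, and hence $h''_t=h''_{t-1}+1$. It follows that $L(h'')\ge L(h)$.

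Put $\theta^j_t:=\inf\{y>0:h''_t(y)\ge j\}$. The inequalities $h''_{t-1}\le h''_t\le h''_{t-1}+1$ give $\theta^j_t\le\theta^j_{t-1}\le\theta^{j+1}_t$, so $\theta\in\Theta_k$. By right-continuity, the schedule of $\theta$ is $h''$. Thus $\Lambda(\theta)\ge V(k)$.

\step{3} {\it Conclusion.}

Let $\P^*$ minimize $v(k,\cdot)$. For every $\theta\in\Theta_k$,
\[
\Lambda(\theta)\le\inf_{\P\in\cP}\E_\P\Big[\sum_jX_{\tau^\theta_j}\Big]\le\sup_\tau\inf_{\P\in\cP}\E_\P\Big[\sum_jX_{\tau_j}\Big]\le V_k\le v_k(\P^*)\le v(k,\P^*)=V(k).
\]
By Step 2, the maximum of $\Lambda$ is attained, and all these inequalities are equalities for any maximizer. \qed

\pf{Corollary \ref{cor:RSK}}
We have $f_t'=\ol F_t$ almost everywhere. The map $\theta\mapsto\theta\wedge y$ sends $\Theta_k$ onto the set of arrays in \eqref{eq:melon}; a preimage is obtained by replacing every entry equal to $y$ by $\infty$. This truncation lowers $\Lambda(\theta)$ by an amount between $0$ and $\sum_t\E[(X_t-y)^+]$. By (F5) and Theorem \ref{thm:stop}, $\sum_{j\le k}(Wf)_j(y)\to V_k$ as $y\to\infty$, for every $k$. \qed

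\pf{Corollary \ref{cor:GK}}
Let $h$ maximize $L$ for the capacity $c=k+\frac12$. The rounded schedule $h^u$ is bounded by $k$ when $u<\frac12$, and by $k+1$ otherwise. The identity \eqref{eq:round} does not require integer capacities, and we have just shown that $V(k)=V_k$. Hence
\[
V(k+\tfrac12)\le\tfrac12(V_k+V_{k+1}).
\]
Let $\P$ minimize $v(k+\frac12,\cdot)$. The average of the allocations of a $k$-stopping rule and a $(k+1)$-stopping rule is a policy for capacity $k+\frac12$, and it earns the average of their payoffs. Therefore
\[
\tfrac12\big(v_k(\P)+v_{k+1}(\P)\big)\le v(k+\tfrac12,\P)\le\tfrac12(V_k+V_{k+1}).
\]
Since $v_k(\P)\ge V_k$ and $v_{k+1}(\P)\ge V_{k+1}$, both are equalities. \qed

\pf{Theorem \ref{thm:cont}}
Let $\Lambda^*$ be the last supremum in the statement. For $m\ge1$, consider the grid $t_i:=iT/m$, $0\le i\le m$. Let $\mathsf U$ be uniform on $(0,1)$.

\step{1} {\it The lower value is at least $\Lambda^*$.}

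Given $\sigma$, let $\sigma_m(y)$ be the largest grid point not exceeding $\sigma(y)$. Apply Theorem \ref{thm:stop} and \eqref{eq:one} to $X_{t_0},\dots,X_{t_m}$, and stop at $T$ if the resulting rule has not stopped. This gives a member of $\cT$ that earns at least $\int\ol F_{\sigma_m(y)}(y)\,dy$ under every $\Q\in\cQ$. Since $q_{\sigma_m(y)}(\mathsf U)\to q_{\sigma(y)}(\mathsf U)$ almost surely, $\liminf_m\ol F_{\sigma_m(y)}(y)\ge\ol F_{\sigma(y)}(y)$. Fatou's lemma proves the claim.

\step{2} {\it The upper value is at most $\Lambda^*$.}

Let $B_i:=[t_i,t_{i+1})$ for $i<m$ and $B_m:=\{T\}$. Put $M_i(u):=\sup_{t\in B_i}q_t(u)$. Let $(Y_0,\dots,Y_m)$ be a least favorable coupling, for one stop, of the laws of the $M_i(\mathsf U)$.

Take independent uniform variables $\zeta_0,\dots,\zeta_m$, independent of $Y$. Construct $\mathsf U_i$ as a function of $(Y_i,\zeta_i)$ so that $(\mathsf U_i,Y_i)$ has the law of $(\mathsf U,M_i(\mathsf U))$. The process $\widetilde X_t:=q_t(\mathsf U_i)$, $t\in B_i$, is almost surely c\`adl\`ag, and its law $\Q$ belongs to $\cQ$. Moreover, almost surely $\widetilde X_t\le Y_i$ for all $t\in B_i$.

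For $\tau\in\cT$, let $I$ be the index of the block containing $\tau(\widetilde X)$. For $i<m$, the event $\{I\le i\}=\{\tau(\widetilde X)<t_{i+1}\}$ is determined by $Y_0,\dots,Y_i$ and $\zeta_0,\dots,\zeta_i$. Conditionally on $\zeta$, the index $I$ is thus a stopping time for $Y$. By \eqref{eq:one}, there is a nonincreasing function $i(y)$, independent of $\tau$, such that
\[
\E_\Q[X_\tau]\le\E[Y_I]\le\int_0^\infty\P\big(M_{i(y)}(\mathsf U)>y\big)\,dy .
\]
Let $w_m:=\sup_{|t-t'|\le T/m}|q_t(\mathsf U)-q_{t'}(\mathsf U)|$, which tends to $0$ almost surely. For $y>\delta>0$,
\[
\P(M_i(\mathsf U)>y)\le\ol F_{t_i}(y-\delta)+\P(w_m>\delta,\ q^*(\mathsf U)>y).
\]
Hence $\sup_\tau\E_\Q[X_\tau]\le\delta+\Lambda^*+\E[q^*(\mathsf U)\one_{\{w_m>\delta\}}]$. Let $m\to\infty$ and then $\delta\to0$. Since the lower value never exceeds the upper value, the theorem follows. \qed

\subsection{Proofs of the results in Section \ref{sec:ex}}

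\pf{Proposition \ref{prop:book}}
Selling $\alpha_t\wedge N_t$ seats to class $t$ earns $\sum_tp_t\E[\alpha_t\wedge N_t]$ under every $\P\in\cP$. For the converse, let $h\in\cH$, and put
\[
\ol h_t(p):=\frac1p\int_0^ph_t(y)\,dy,\qquad\alpha_t:=\ol h_t(p_t)-\ol h_{t-1}(p_t)\ge0.
\]
Each $\ol h_t$ is nondecreasing, and $p_{t-1}\le p_t$. Therefore $\sum_t\alpha_t\le\ol h_n(p_n)\le c$. By Jensen's inequality,
\[
L(h)=\sum_t\int_0^{p_t}\E\big[(h_t(y)-h_{t-1}(y))\wedge N_t\big]\,dy\le\sum_tp_t\,\E[\alpha_t\wedge N_t].
\]
Now apply Theorem \ref{thm:alloc}. \qed

\pf{Proposition \ref{prop:inv}}
Take $S_t=[s_0-tm,M]$ for $t\ge1$, $\Gamma_t(s,\xi)=[s-\xi,M]$, and
\[
R_t(s,s',\xi)=-C_t(s-\xi)-\kappa_t(s'-s+\xi).
\]
Then (C1) and (C2) hold. Let $U$ maximize $\Psi$, and let $\beta_t$ maximize the concave function $s'\mapsto U_t(s')-\kappa_ts'$ on $S_t$. This function is nonincreasing to the right of $\beta_t$, so $(s-\xi)\vee\beta_t$ maximizes it on $[s-\xi,M]$. The base-stock policy is therefore greedy for $U$, and Theorem \ref{thm:minimax} applies. \qed

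\pf{Proposition \ref{prop:ex}}
On the intervals $(0,1)$, $(1,2)$ and $(2,3)$, the vector $(\ol F_1,\ol F_2,\ol F_3,\ol F_4)$ equals
\[
(\tfrac12,1,1,\tfrac12),\qquad(\tfrac12,1,\tfrac12,\tfrac12),\qquad(0,0,\tfrac12,0),
\]
respectively. If $\sigma$ in \eqref{eq:one} never takes the value $3$ on $(2,3)$, the integral is at most $2$. Otherwise $\sigma\ge3$ on $(0,2)$, and the integral is at most $1+\frac12+\frac12$. The choice $\sigma\equiv2$ attains $2$, so $V_1=2$.

The means of the rewards add up to $6$. For $k=3$, an array leaves one date unused at each level, and so loses at least $\frac12$ at each level in $(0,2)$. Always discarding $X_1$ earns $5$. Hence $V_3=5$.

Suppose that $v_1(\P)=2$ and $v_3(\P)=5$. Let $A:=\{X_1=2\}$, so that $\P(A)=\frac12$. With three stops, discard $X_1$ on $A^c$ and discard $X_4$ on $A$. This earns $6-\E_\P[X_4\one_A]\le5$, so $X_4=2$ almost surely on $A$.

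With one stop, take $X_2$ on $A^c$. On $A$, take $X_3$ if it equals $3$, and take $X_4$ otherwise. This earns $2+\P(A\cap\{X_3=3\})\le2$. Hence $X_3=1$ almost surely on $A$, and therefore $X_3=3$ almost surely on $A^c$. But then taking $X_2$ on $A$ and $X_3$ on $A^c$ earns $\frac52$, a contradiction. \qed

\appendix
\section{Appendix: Technical Lemmata}

Recall that $\cK_\kappa$ is the set of convex, nondecreasing, $\kappa$-Lipschitz functions on $[0,\infty)$. It is closed under finite-valued pointwise suprema.

\begin{lemm}\label{lem:iron}
Let $H,g:[0,\infty)\to\R$ be continuous and nondecreasing, with $H$ convex. Suppose that some member of $\cK_\kappa$ lies below $H-g$. Let $K$ be the largest such member, and put $G:=H-K$.

\noindent{\rm(1)} The function $G$ is nondecreasing.

\noindent{\rm(2)} If $f$ is continuous and convex and $g+f$ is quasi-convex, then $G+f$ is quasi-convex.
\end{lemm}

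\noindent{\bf Proof:}
We have $G\ge g$. Call $y$ a contact point if $G(y)=g(y)$.

Suppose that $y>0$ is not a contact point. Replacing $K$ by its chord on a small interval around $y$ gives a member of $\cK_\kappa$ that lies above $K$ and, by continuity, below $H-g$. By maximality, $K$ is affine near $y$, so $G$ is convex near $y$. If $0$ is not a contact point, the same argument applied to $K\vee K(\delta)$, for small $\delta$, shows that $K$ is constant near $0$. In that case $G$ is nondecreasing near $0$.

\step{1} Suppose that $y_1<y_2$ and $G(y_1)>G(y_2)$. Let $y^*$ be the largest maximizer of $G$ on $[0,y_2]$, so that $y^*<y_2$. It is not a contact point, since otherwise $G(y^*)=g(y^*)\le g(y_2)\le G(y_2)$. If $y^*>0$, then $G$ is convex near its local maximum $y^*$, and hence is constant near $y^*$. If $y^*=0$, then $G$ is nondecreasing near $y^*$. Both contradict the choice of $y^*$.

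\step{2} Put $F:=G+f$. Suppose that the maximum of $F$ on some interval $[y_1,y_2]$ exceeds $F(y_1)\vee F(y_2)$, and let $y^*\in(y_1,y_2)$ be the largest maximizer. If $y^*$ is a contact point, then
\[
(g+f)(y^*)=F(y^*)>F(y_1)\vee F(y_2)\ge(g+f)(y_1)\vee(g+f)(y_2),
\]
contrary to the quasi-convexity of $g+f$. Otherwise $F$ is convex near its local maximum $y^*$, and hence is constant near $y^*$. This contradicts the choice of $y^*$. \qed

\begin{lemm}\label{lem:qc}
If $F:[0,\infty)\to\R$ is Lipschitz and quasi-convex, then $\inf F=F(0)-\int_0^\infty(F'(y))^-\,dy$.
\end{lemm}

\noindent{\bf Proof:}
Let $E:=\{y:F(y)=\min_{[0,y]}F\}$ and $y_0:=\sup E\in[0,\infty]$. If $y_1<y_2\le y$ with $y\in E$, then $F(y_2)\le F(y_1)\vee F(y)=F(y_1)$. So $F$ is nonincreasing on $[0,y_0)$.

If $y_0<y_1<y_2$, then $F(z)<F(y_1)$ for some $z<y_1$. The inequality $F(y_1)\le F(z)\vee F(y_2)$ then forces $F(y_1)\le F(y_2)$. So $F$ is nondecreasing on $(y_0,\infty)$. It follows that
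\[
\inf F=F(0)+\int_0^{y_0}F'(y)\,dy=F(0)-\int_0^\infty(F'(y))^-\,dy.\tag*{\qed}
\]

\end{document}
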